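\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}

\newcommand{\ph}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\st}[1]{{}^{*}\!#1}

\begin{document}

\title[Embedding of equationally Noetherian groups]
{Embedding of equationally Noetherian groups into 2-generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable equationally Noetherian group is a subgroup of a 2-generated equationally Noetherian group $H$. Moreover, any Noetherian $T_1$-space with countably many closed subsets can be realized, for a suitable choice of $H$, as the set of solutions of two equations in one variable over $H$. In particular, the Krull dimension of a finitely generated equationally Noetherian group need not be finite.
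\end{abstract}

\maketitle

\section{Introduction}

Higman, B.~H.~Neumann and H.~Neumann \cite{HNN} showed that the countable groups are precisely the subgroups of groups with two generators. If the given group is solvable \cite{NN} or residually finite \cite{Wi}, then the 2-generated overgroup can be chosen with the same property. We settle the corresponding question for the property of being equationally Noetherian, which is the basic finiteness condition of algebraic geometry over groups.

Let us recall the terminology of \cite{BMR}. An {\em equation} over a group $G$ in variables $x_1,\dots,x_n$ has the form $W=1$, where $W$ belongs to the free product $G*F(x_1,\dots,x_n)$. It is {\em coefficient-free} if $W\in F(x_1,\dots,x_n)$. The set of all solutions in $G^n$ of a system of equations is called an {\em algebraic set}. The group $G$ is {\em equationally Noetherian} if every system of equations over $G$ in finitely many variables has the same solutions as some finite subsystem. This property passes to subgroups and to finite direct products. It holds for abelian groups \cite{BMR}, for linear groups \cite{Br}, \cite{Gu}, \cite{BMR}, and for hyperbolic groups \cite{Se}, \cite{WR}.

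The {\em Zariski topology} on $G^n$ is the coarsest topology in which all algebraic sets are closed. A group $G$ is equationally Noetherian if and only if all the spaces $G^n$ are {\em Noetherian}, i.e., satisfy the descending chain condition for closed subsets \cite{BMR}. Throughout the paper, finite sets count as countable.

\begin{thm}\label{thm1}
Every countable equationally Noetherian group $G$ is a subgroup of a 2-generated equationally Noetherian group $H$. In addition, one can ensure that

$\rm{(a)}$ elements of $G$ that are conjugate in $H$ are conjugate in $G$;

$\rm{(b)}$ every element of finite order in $H$ is conjugate to an element of $G$.
\end{thm}

For example, Theorem~\ref{thm1} applies to $\QQ$, to $\QQ/\ZZ$, and to $\mathrm{GL}_n(K)$ for every countable field $K$. Linear overgroups are of no help even for $G=\QQ$, because finitely generated linear groups are residually finite.

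The construction also allows us to prescribe an algebraic set over $H$ up to homeomorphism.

\begin{thm}\label{thm2}
Let $Y$ be a Noetherian $T_1$-space that has only countably many closed subsets. Then the group $H$ of Theorem~\ref{thm1} can be chosen so that $Y$ is homeomorphic to an algebraic subset of $H^1$ defined by two equations.
\end{thm}

Every algebraic set over a countable equationally Noetherian group is a Noetherian $T_1$-space with countably many closed subsets. Hence Theorem~\ref{thm2} describes completely the topological spaces that occur as algebraic sets over finitely generated equationally Noetherian groups.

The {\em dimension} of a nonempty irreducible closed subset $Z$ of a Noetherian space is the ordinal $\dim Z=\sup(\dim Z'+1)$, where $Z'$ runs through the nonempty irreducible closed proper subsets of $Z$. The {\em Krull} (or Zariski) {\em dimension} of the space is the supremum of these ordinals. The spaces $G^n$ have finite dimension when $G$ is a free solvable group of finite rank, by a theorem of Myasnikov and Romanovskiy \cite{MR}, and when $G$ is a free group of finite rank, by a theorem of Louder \cite{Lo}. For general finitely generated equationally Noetherian groups, finiteness fails already in one variable.

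\begin{cor}\label{cor}
For every countable ordinal $\alpha$, there is a torsion-free 2-generated equationally Noetherian group $H$ such that $\dim H^1\ge\alpha$.
\end{cor}

As far as we know, both the embedding question and the question of finiteness of dimension were open. If $G$ is recursively presented, then so is the group $H$ constructed for Theorem~\ref{thm1}, provided that the exponents in Sect.~2 are chosen computably. However, our presentations are infinite, and we do not know the answer to the following.

\begin{prb}
Is every recursively presented equationally Noetherian group a subgroup of a finitely presented equationally Noetherian group?
\end{prb}

We conclude with comments on earlier work. Embeddings based on wreath products are not suitable here: Baumslag, Myasnikov and Roman'kov \cite{BMRo} proved that the wreath product of a nonabelian group by an infinite group is never equationally Noetherian, see also \cite{Va1}. The closest positive result is the theorem of Groves and Hull \cite{GH} that a group which is hyperbolic relative to equationally Noetherian subgroups is equationally Noetherian. It cannot be used with $G$ as a peripheral subgroup unless $G$ is finitely generated, since peripheral subgroups of finitely generated groups are finitely generated \cite{O1}.

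We use instead a more general theorem of \cite{GH} on acylindrical actions, stated below as Theorem~\ref{GH}, which Valiunas \cite{Va2} has applied to graph products. Our group $H$ is a small cancellation quotient of a free product. Encoding the generators of $G$ by long words $ab^{d_1}ab^{d_2}\dots$ is a standard device, see \cite[Ch.~V]{LS}; Cummins and Ivanov \cite{CI} used such words to obtain embeddings that preserve solvability of quadratic equations of bounded length. We fill the relators with large hyperbolic disks, similar to the truncated combinatorial horoballs of \cite{GM}, and obtain acylindricity from a criterion of Martin and Przytycki \cite{MP}. These disks have the advantage over cones that elements of bounded displacement have bounded length in the free product. Each relation between such elements then involves only relators of bounded length.

\section{A Presentation and a Negatively Curved Complex}

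From now on, $G$ is a countable equationally Noetherian group and $Y$ is a space as in Theorem~\ref{thm2}. Points of $Y$ are closed, so $Y$ is countable. For Theorem~\ref{thm1} alone, one may take $Y=\varnothing$. Let $g_1,g_2,\dots$ be an infinite sequence that generates $G$, and let $Y_1=Y,Y_2,\dots$ be an infinite sequence that lists all closed subsets of $Y$. Repetitions are allowed in both. Put
$$
A:=G\times\langle a\rangle,\qquad B:=\langle b\rangle,\qquad P:=A*B,
$$
where $a$ and $b$ have infinite order. The groups $A$ and $B$ are equationally Noetherian.

A {\em reduced word} in a free product of two groups is a product of nontrivial elements, called {\em syllables}, taken alternately from the two factors. The number of syllables of a reduced word $W$ is denoted $|W|$. Subwords and cyclic permutations always consist of whole syllables.

Let $\Sigma:=\{2!,3!,4!,\dots\}$. Each element of $\Sigma$ is at least three times the previous one. So, in a sum of one or two elements of $\Sigma$, the largest summand is the largest element of $\Sigma$ not exceeding the sum. This gives the following property.

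\begin{enumerate}
\item[(S)] A sum of one or two, possibly equal, elements of $\Sigma$ determines its summands up to order.
\end{enumerate}

Denote $\ell_k:=7\cdot4^k$ for $k\ge0$, and choose pairwise distinct numbers
$$
m_y,\ c_{k,l},\ d_{k,l}\in\Sigma,\qquad\text{where}\quad y\in Y,\ \ k\ge1,\ \ 1\le l\le\ell_k .
$$
For $k\ge1$ and a variable $x$, define
\begin{align*}
R_k&:=(g_ka)\,b^{d_{k,1}}\,a\,b^{d_{k,2}}\cdots a\,b^{d_{k,\ell_k}},\\
S_k(x)&:=a\,xb^{c_{k,1}}\,a\,xb^{c_{k,2}}\cdots a\,xb^{c_{k,\ell_k}}.
\end{align*}
The elements $R_k$ and $S_k(b^{m_y})$, $y\in Y_k$, of $P$ are called {\em relators of rank $k$}. Let $\R$ be the set of relators of all ranks, let $N$ be the normal closure of $\R$ in $P$, and put
\begin{equation}\label{H}
H:=P/N .
\end{equation}
The next property follows from (S).

\begin{enumerate}
\item[(R)] A relator of rank $k$ is a reduced word with $2\ell_k\ge56$ syllables. The exponents of the $B$-syllables, taken over all positions in all relators, are positive and pairwise distinct.
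\end{enumerate}

\begin{lem}\label{dehn}
Let $W$ be a nonempty reduced word that belongs to $N$. Then there is a relator $R$, of some rank $k$, such that $W$ contains a subword $U$ with $|U|>\ell_k$ which is the beginning of a cyclic permutation of $R^{\pm1}$. In particular, $A$ and $B$ embed in $H$.
\end{lem}

\begin{proof}
We use small cancellation theory over free products \cite[Sect.~V.9]{LS}. The symmetrized closure of $\R$ consists of the weakly cyclically reduced conjugates of the words $R^{\pm1}$, $R\in\R$. Suppose that two such conjugates have the same first three syllables. Conjugating both by the first syllable, we obtain cyclic permutations of words in $\R^{\pm1}$ with the same first two syllables. One of these two syllables lies in $B$, so the cyclic permutations coincide by (R), and so do the original conjugates. Thus a piece has at most three syllables, and the condition $C'(1/12)$ holds.

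By Greendlinger's lemma for free products \cite[Theorem~V.9.3]{LS}, $W$ contains more than three quarters of an element of the symmetrized closure. We discard the first and last syllables of this part, so that only whole syllables of $W$ and of the relator remain. This leaves a subword $U$ with $|U|>\frac32\ell_k-2>\ell_k$.
\end{proof}

Next we describe the disks $D_k$, $k\ge1$, that will fill the relators. Take concentric circles $C_0,\dots,C_k$ of increasing radii. Divide $C_s$ into $\ell_s$ equal arcs, starting from a common ray. For $s=1,\dots,k$, join every division point of $C_{s-1}$ to $C_s$ by a radial segment. This cuts the disk bounded by $C_k$ into heptagons. Indeed, the central cell has $\ell_0=7$ sides, and every other cell has one inner, two radial and four outer sides.

Give each cell the metric of a regular heptagon in the hyperbolic plane with angles $2\pi/3$, and cut it by its axes of symmetry into 14 congruent triangles. The resulting triangulated disk is $D_k$. Its boundary $\p D_k=C_k$ has $2\ell_k$ edges of the same length $\lambda$, which does not depend on $k$. The vertices of $\p D_k$ are alternately {\em corners} of heptagons and {\em midpoints} of their sides.

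\begin{lem}\label{disk}
$(a)$ The total angle of $D_k$ is at least $2\pi$ at an interior vertex, at least $2\pi/3$ at a corner on $\p D_k$, and equal to $\pi$ at a midpoint on $\p D_k$.

$(b)$ If two vertices of $\p D_k$ are joined in $D_k$ by a path of $n$ edges, then they are joined in $\p D_k$ by a path of at most $14n4^n$ edges.
\end{lem}

\begin{proof}
(a) An interior corner belongs to three or four heptagons and a boundary corner belongs to one or two. The claim is clear at centers of heptagons and at midpoints.

(b) Say that the central heptagon has level 0 and that the heptagons between $C_{s-1}$ and $C_s$ have level $s$. In the planar picture, a heptagon of level $s$ subtends at most the fraction $7/\ell_s$ of a full turn. The path is covered by a sequence of $n$ heptagons in which the first has level $k$ and consecutive ones intersect. All their levels are therefore at least $k-n$, and each of them subtends at most the fraction $7\cdot4^n/\ell_k$.

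If the central heptagon occurs, then $n\ge k$ and the bound is trivial. Otherwise, the angular distance between the ends of the path is at most the fraction $7n4^n/\ell_k$ of a full turn. It remains to recall that $\p D_k$ has $2\ell_k$ edges.
\end{proof}

Let $\Gamma$ be the bipartite graph whose vertices are the cosets $hA$ and $hB$ in $H$ and whose edges are the elements $h\in H$, where $h$ joins $hA$ to $hB$. This graph is the quotient of the Bass--Serre tree of $P$ by $N$. By Lemma~\ref{dehn}, $N$ acts freely on the tree, so $\pi_1(\Gamma)\cong N$.

Let $R=s_1\dots s_{2\ell_k}$ be a relator of rank $k$ and let $h\in H$. The edges
$$
h,\ \ hs_1,\ \ hs_1s_2,\ \dots,\ \ hs_1\cdots s_{2\ell_k-1}
$$
form a closed path in $\Gamma$. Its $t$th edge meets the next one at a coset of the factor that contains $s_t$. For every pair $(R,h)$, attach a copy of $D_k$ along this path, sending corners to cosets of $B$ and midpoints to cosets of $A$. Denote the resulting complex by $X$. It is simply connected because $N$ is generated by conjugates of relators. The group $H$ acts on $X$ by isometries, and it permutes freely both the edges of $\Gamma$ and the attached disks.

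Recall that an isometric action is {\em acylindrical} if for every $\rho$ there are $L,M$ such that, for any two points at distance at least $L$, at most $M$ elements move each of the two points by at most $\rho$. An acylindrical action on a hyperbolic space is {\em nonelementary} if its orbits are unbounded and the group is not virtually cyclic. By \cite[Theorem~1.1]{O2}, this is equivalent to the existence of two independent loxodromic elements.

\begin{lem}\label{cat}
The complex $X$ is a complete $\mathrm{CAT}(-1)$ space, and the following hold.

$(a)$ A nontrivial element of $H$ fixes at most one point of $X$, and such a point is a vertex of $\Gamma$.

$(b)$ The action of $H$ on $X$ is acylindrical and nonelementary.

$(c)$ For every $\rho>0$ there is an integer $D$ with the following property. For every point $o\in X$ there is $h\in H$ such that, whenever $f\in H$ and $d(o,fo)\le\rho$, the element $h^{-1}fh$ is a product of at most $D$ elements of $A\cup B$.
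\end{lem}

\begin{proof}
The complex $X$ is simply connected and is glued from copies of one hyperbolic triangle. By \cite[Ch.~I.7, II.5]{BH}, it is a complete geodesic space, the inclusion of its 1-skeleton is a quasi-isometry, and $X$ is $\mathrm{CAT}(-1)$ provided that every injective loop in the link of a vertex has length at least $2\pi$.

For vertices outside $\Gamma$, the link condition follows from Lemma~\ref{disk}(a). The link of $hA$ is a union of arcs of length $\pi$. Each of them joins an edge $e\in hA$ of $\Gamma$ to the different edge $es$, where $s$ is an $A$-syllable of a relator. An injective loop consists of at least two such arcs. The link of $hB$ has one arc from $e$ to $eb^p$ for every $e\in hB$ and every occurrence of a syllable $b^p$ in a relator. By (R), these arcs form a graph without loops or multiple edges. Hence an injective loop consists of at least three arcs, each of length at least $2\pi/3$. Thus $X$ is $\mathrm{CAT}(-1)$.

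Note also that $X$ is a simplicial complex. The three vertices of a triangle are distinct, being a center, a midpoint and a corner. An edge is determined by its ends because geodesics are unique. Two triangles with the same vertices would violate the link condition.

(a) Only vertices of $\Gamma$ have nontrivial stabilizers. The fixed point set of an isometry of $X$ is convex, so for a nontrivial element of $H$ it contains at most one point.

(b) We apply \cite[Theorem~E]{MP}. It says that an action by simplicial isometries on a 2-dimensional piecewise hyperbolic $\mathrm{CAT}(-1)$ simplicial complex with finitely many isometry types of simplices is acylindrical if there are $L,M$ such that any two points at distance at least $L$ are fixed by at most $M$ elements. By (a), this holds with $L=M=1$.

The infinite cyclic groups $\langle a\rangle$ and $\langle b\rangle$ fix different vertices. By (a), they intersect trivially and have no common fixed point. Therefore $H$ is not virtually cyclic and has no fixed point. Since $X$ is a complete $\mathrm{CAT}(0)$ space, the orbits of $H$ are unbounded.

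(c) We may assume that some $f_0\ne1$ moves $o$ by at most $\rho$. If $o\notin\Gamma$, then $o$ and $f_0o$ lie in different open disks, and the geodesic between them meets $\Gamma$. Hence, in any case, $o$ is within $\rho+\lambda$ of a vertex $hA$.

If $d(o,fo)\le\rho$, then $f':=h^{-1}fh$ moves the vertex $A$ by at most $3\rho+2\lambda$. So $A$ and $f'A$ are joined by an edge path in $X$ whose length is bounded in terms of $\rho$. Applying Lemma~\ref{disk}(b) to each passage of this path through a disk, we obtain a path $e_1\dots e_n$ in $\Gamma$ from $A$ to $f'A$, with $n$ bounded in terms of $\rho$ only. If $n=0$, then $f'\in A$. Otherwise
$$
f'=e_1\,(e_1^{-1}e_2)\cdots(e_{n-1}^{-1}e_n)\,(e_n^{-1}f')
$$
is a product of $n+1$ elements of $A\cup B$.
\end{proof}

\section{Sequences of Homomorphisms}

Fix a nonprincipal ultrafilter $\U$ on the positive integers. A statement holds for {\em almost all} $j$ if the set of those $j$ for which it holds belongs to $\U$. The ultrapower of a set or a group $T$ is denoted $\st{T}$, and the class of a sequence $(t_j)$ is denoted $[t_j]$. We identify $T$ with the set of classes of constant sequences and call the other elements of $\st{T}$ {\em nonstandard}. Elements of $\st{B}$ are written as $b^s$ with $s\in\st{\ZZ}$. For $y=[y_j]\in\st{Y}$, we put $m_y:=[m_{y_j}]$. The map $y\mapsto m_y$ is injective on $\st{Y}$ and takes nonstandard elements to nonstandard elements.

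Let $F$ be a free group with a finite base $x_1,\dots,x_r$, and let a group $K$ act by isometries on a metric space $Z$. A sequence of homomorphisms $\ph_j:F\to K$ is {\em nondivergent} if there are a number $\rho$ and points $o_j\in Z$ such that $\max_i d(o_j,\ph_j(x_i)o_j)\le\rho$ for almost all $j$. The {\em stable kernel} of the sequence consists of those $w\in F$ for which $\ph_j(w)=1$ for almost all $j$. The following is \cite[Theorem~B]{GH} in the case of a single group.

\begin{thm}[Groves--Hull]\label{GH}
Let a group $K$ act acylindrically and nonelementarily on a hyperbolic geodesic space. Suppose that, for every finitely generated free group $F$ and every nondivergent sequence $\ph_j:F\to K$, the stable kernel is contained in $\ker\ph_j$ for almost all $j$. Then every coefficient-free system of equations in finitely many variables is equivalent over $K$ to a finite subsystem.
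\end{thm}

We will verify the hypothesis of this theorem for the action of $H$ on $X$. The first lemma is a standard reformulation of the Noetherian property.

\begin{lem}\label{spec}
Let $C$ be an equationally Noetherian group, and let $C^+$ be the subgroup of $\st{C}$ generated by $C$ and finitely many elements $u_i=[u_i(j)]$, $1\le i\le n$. Then, for almost all $j$, there is a homomorphism $C^+\to C$ which is the identity on $C$ and sends every $u_i$ to $u_i(j)$.
\end{lem}

\begin{proof}
Consider the system of all equations over $C$ satisfied by $(u_1,\dots,u_n)$. It is equivalent over $C$ to a finite subsystem. For almost all $j$, the tuple $(u_1(j),\dots,u_n(j))$ satisfies this subsystem, hence the whole system.
\end{proof}

\begin{lem}\label{indep}
The number $1$ and the nonstandard elements of $\st{\Sigma}$ are linearly independent over $\ZZ$.
\end{lem}

\begin{proof}
Consider a linear combination of these elements with nonzero coefficients that involves a nonstandard element. Let $[n_j!]$ be the largest element involved. For almost all $j$, the $j$th coordinates of the other elements are at most $(n_j-1)!$, while $n_j$ exceeds the sum of the absolute values of the coefficients. So the combination is nonzero.
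\end{proof}

Let $A^+$ and $B^+$ be any groups such that $A\le A^+\le\st{A}$ and $B\le B^+\le\st{B}$. Put $P^+:=A^+*B^+$. The inclusions of $A$ and $B$ in $H$ induce a homomorphism $\iota:P^+\to\st{H}$. Define a subset of $P^+$ by
\begin{equation}\label{Rplus}
\R^+:=\R\cup\{\,S_k(b^{m_y})\mid k\ge1,\ \ y\in\st{Y}_k\setminus Y,\ \ b^{m_y}\in B^+\,\}.
\end{equation}
Here $k$ is an ordinary integer, and $\st{Y}_k\subseteq\st{Y}$ is the ultrapower of $Y_k$.

\begin{lem}\label{ker}
The kernel of $\iota$ is the normal closure of $\R^+$ in $P^+$.
\end{lem}

\begin{proof}
Clearly, $\R^+\subseteq\ker\iota$. Let $W=s_1\dots s_n$ be a reduced word in $\ker\iota$. We show by induction on $n$ that $W$ lies in the normal closure of $\R^+$. Assume $n>0$ and write $s_t=[s_t(j)]$. For almost all $j$, the word $W_j:=s_1(j)\dots s_n(j)$ is reduced and belongs to $N$. By Lemma~\ref{dehn}, it contains a subword $U_j$, with $|U_j|>\ell_{k_j}$, that begins a cyclic permutation of $Q_j^{\pm1}$, where $Q_j$ is a relator of rank $k_j$.

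Since $\ell_{k_j}<n$, there are only finitely many possibilities for the rank $k_j$, the sign, the cyclic shift, and the position of $U_j$ in $W_j$. Hence these data are the same for almost all $j$. Let $k$ be the common rank and let $U$ be the subword of $W$ in the common position. One of the following two cases occurs.

In the first case, $Q_j=R_k$ for almost all $j$, and we put $Q:=R_k$. In the second case, for almost all $j$ we have $Q_j=S_k(b^{m_{y_j}})$ with $y_j\in Y_k$. Let $y:=[y_j]\in\st{Y}_k$. The word $U$ has a syllable in $B^+$, and this syllable equals $b^{\pm(m_y+c_{k,l})}$ for some $l$. As $b\in B^+$, we get $b^{m_y}\in B^+$, and we put $Q:=S_k(b^{m_y})$.

In both cases $Q\in\R^+$, and some cyclic permutation of $Q^{\pm1}$ has the form $UV$ with $|V|<|U|$. Replacing $U$ by $V^{-1}$ in $W$ and reducing, we obtain a shorter word in $\ker\iota$ which is congruent to $W$ modulo the normal closure of $\R^+$. The induction hypothesis applies to it.
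\end{proof}

\begin{lem}\label{nondiv}
Let $\ph_j:F\to H$ be a sequence of homomorphisms that is nondivergent for the action on $X$. Then its stable kernel is contained in $\ker\ph_j$ for almost all $j$.
\end{lem}

\begin{proof}
Composing $\ph_j$ with an inner automorphism does not change its kernel. So, by Lemma~\ref{cat}(c), we may assume that there is $D$ such that, for almost all $j$,
$$
\ph_j(x_i)=u_{i,1}(j)\,v_{i,1}(j)\cdots u_{i,D}(j)\,v_{i,D}(j),\qquad i=1,\dots,r,
$$
where $u_{i,t}(j)\in A$ and $v_{i,t}(j)\in B$ may be trivial. Put $u_{i,t}:=[u_{i,t}(j)]$ and $v_{i,t}:=[v_{i,t}(j)]$. Let $A^+$ be generated by $A$ and all $u_{i,t}$, and let $B^+$ be generated by $b$ and all $v_{i,t}$. Define a homomorphism
$$
\psi:F\to P^+=A^+*B^+,\qquad\psi(x_i):=u_{i,1}v_{i,1}\cdots u_{i,D}v_{i,D}.
$$
Then $\iota\psi(w)=[\ph_j(w)]$ for all $w\in F$, so the stable kernel is $\psi^{-1}(\ker\iota)$.

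Apply Lemma~\ref{spec} to $A^+$ and to $B^+$. For almost all $j$, we obtain a homomorphism $\pi_j:P^+\to P$ which is the identity on $P$ and sends $u_{i,t}$, $v_{i,t}$ to $u_{i,t}(j)$, $v_{i,t}(j)$. For almost all $j$, the composition of $\pi_j\psi$ with the quotient map $P\to H$ is $\ph_j$. In view of Lemma~\ref{ker}, it suffices to prove that
\begin{equation}\label{goal}
\pi_j(\R^+)\subseteq\R\quad\text{for almost all } j .
\end{equation}

Let $E$ be the set of nonstandard $y\in\st{Y}$ such that $b^{m_y}\in B^+$. The abelian group $B^+$ is finitely generated, so $E$ is finite by Lemma~\ref{indep}. Fix $y=[y_j]\in E$. The equality $s=[\pi_j(s)]$ holds for the generators of $B^+$, hence for all $s\in B^+$. In particular,
\begin{equation}\label{one}
\pi_j(b^{m_y})=b^{m_{y_j}}\quad\text{for almost all } j .
\end{equation}
Let $Z_y$ be the intersection of all sets $Y_k$ such that $y\in\st{Y}_k$. Since $Y$ is Noetherian, $Z_y$ is the intersection of finitely many of these sets. Therefore
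\begin{equation}\label{two}
y_j\in Z_y\quad\text{for almost all } j .
\end{equation}
If $j$ satisfies \eqref{one} and \eqref{two}, then
$$
\pi_j(S_k(b^{m_y}))=S_k(b^{m_{y_j}})\in\R
$$
simultaneously for all $k$ with $y\in\st{Y}_k$. Since $E$ is finite and $\pi_j$ fixes $\R$, this proves \eqref{goal}.
\end{proof}

\section{Proofs of Theorems}

{\em Proof of Theorem \ref{thm1}.}
We show that the group $H$ defined by \eqref{H} has the required properties for any choice of $Y$. By Lemma~\ref{dehn}, $G$ embeds in $H$. The relation $R_k=1$ expresses $g_k$ in terms of $a$ and $b$, so $H=\langle a,b\rangle$.

By Lemmas~\ref{cat} and \ref{nondiv}, Theorem~\ref{GH} applies to $H$. Thus every coefficient-free system is equivalent over $H$ to a finite subsystem. An arbitrary system over $H$ in variables $x_1,\dots,x_n$ arises from a coefficient-free system in $x_1,\dots,x_{n+2}$ by substituting $a$ for $x_{n+1}$ and $b$ for $x_{n+2}$. The same substitution turns an equivalent finite subsystem of the latter into an equivalent finite subsystem of the former. Hence $H$ is equationally Noetherian.

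(a) Let $g'=hgh^{-1}$, where $g,g'$ are nontrivial elements of $G$ and $h\in H$. Then $g'$ fixes the vertices $A$ and $hA$. By Lemma~\ref{cat}(a), $h\in A=G\times\langle a\rangle$, so $g$ and $g'$ are conjugate in $G$.

(b) An element of finite order fixes a point of the complete $\mathrm{CAT}(0)$ space $X$. By Lemma~\ref{cat}(a), it is conjugate into $A$ or $B$. All elements of finite order in $A\cup B$ lie in $G$.
\qed
\medskip

{\em Proof of Theorem \ref{thm2}.}
Define an injective map $\mu:Y\to H$ by $\mu(y):=b^{m_y}$. First we prove that, for every $k\ge1$,
\begin{equation}\label{alg}
\mu(Y_k)=\{\,x\in H\mid [x,b]=1,\ \ S_k(x)=1\,\}.
\end{equation}
The inclusion $\subseteq$ holds by the definition of $H$. Conversely, let $x$ satisfy both equations. Since $x$ commutes with $b$, it fixes the vertex $B$, which is the only fixed point of $b$. So $x=b^s$ for some $s\in\ZZ$.

Let $W\in N$ be the reduced form of $S_k(b^s)$. At most one of the numbers $s+c_{k,l}$ is zero. Hence $W$ is nonempty and each of its $A$-syllables is $a$ or $a^2$. Let $R$ and $U$ be given by Lemma~\ref{dehn}. The $A$-syllables of $R$ lie in $Ga$ and those of $R^{-1}$ lie in $Ga^{-1}$. Therefore $U$ is a subword of a cyclic permutation of $R$, and all its $A$-syllables equal $a$. As $|U|>28$, the word $U$ contains a subword $b^pab^q$, where
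$$
p=s+c_{k,l},\qquad q=s+c_{k,l+1}
$$
for some $l$. On the other hand, $p$ and $q$ are exponents of $R$. If $R=R_n$, then $(p,q)=(\sigma,\sigma')$, where $\sigma,\sigma'$ are among the numbers $d_{n,t}$. If $R=S_n(b^{m_y})$ with $y\in Y_n$, then $(p,q)=(m_y+\sigma,m_y+\sigma')$, where $\sigma,\sigma'$ are among the numbers $c_{n,t}$. In either case, computing $q-p$ in two ways gives
$$
c_{k,l+1}+\sigma=c_{k,l}+\sigma' .
$$
Since $c_{k,l}\ne c_{k,l+1}$, property (S) yields $\sigma=c_{k,l}$. Consequently, $R=S_k(b^{m_y})$ with $y\in Y_k$, and $s=m_y$. This proves \eqref{alg}.

Thus $\mu(Y)=\mu(Y_1)$ is defined by two equations, and $\mu$ takes closed sets to closed sets. It remains to show that $\mu$ is continuous. For this, it is enough to check that, for every $w(x)\in P*\langle x\rangle$, the set
$$
T:=\{\,t\in Y\mid w(b^{m_t})=1\ \text{in}\ H\,\}
$$
is closed in $Y$.

Suppose that a point $z\notin T$ lies in the closure of $T$. Since $Y$ has only countably many open sets, some sequence of points $y_j\in T$ converges to $z$. Put $y:=[y_j]$. If $y\in\st{Y}_k$, then the closed set $Y_k$ contains $y_j$ for infinitely many $j$, so $z\in Y_k$. The element $y$ is nonstandard. Indeed, otherwise $y\in T$, and the previous remark applied to the closed set $\{y\}$ would give $z=y$.

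Take $A^+:=A$ and $B^+:=\langle b,b^{m_y}\rangle$. By Lemma~\ref{indep}, $B^+$ is free abelian with base $b,b^{m_y}$, and $y$ is the only nonstandard element $y'\in\st{Y}$ with $b^{m_{y'}}\in B^+$. Hence there is a homomorphism $\pi:P^+\to P$ which is the identity on $P$ and sends $b^{m_y}$ to $b^{m_z}$. Since $y\in\st{Y}_k$ implies $z\in Y_k$, we see from \eqref{Rplus} that $\pi(\R^+)\subseteq\R$. By Lemma~\ref{ker}, $\pi(\ker\iota)\subseteq N$.

All $y_j$ belong to $T$, so $w(b^{m_y})\in\ker\iota$. Applying $\pi$, we get $w(b^{m_z})\in N$, that is, $z\in T$. This contradiction shows that $T$ is closed. Therefore $\mu$ is a homeomorphism of $Y$ onto $\mu(Y)$.
\qed
\medskip

{\em Proof of Corollary \ref{cor}.}
We may assume that $\alpha\ge1$. For $\beta\le\alpha$, let $I_\beta$ be the set of ordinals smaller than $\omega\beta$. Put $Y:=I_\alpha$, and declare the closed sets to be the sets $I_\beta\cup E$, where $\beta\le\alpha$ and $E\subseteq Y$ is finite. This countable family is closed under finite unions and finite intersections. In a descending chain of such sets, first $\beta$ and then the finite set $E\setminus I_\beta$ stabilize. So $Y$ is a Noetherian $T_1$-space with countably many closed subsets.

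For $\beta\ge1$, every proper closed subset of $I_\beta$ is bounded in the limit ordinal $\omega\beta$, so $I_\beta$ is irreducible. It properly contains a one-point set and all the sets $I_\gamma$ with $1\le\gamma<\beta$. By transfinite induction, $\dim I_\beta\ge\beta$.

Now apply Theorem~\ref{thm2} to this space $Y$ and to $G=\{1\}$. The resulting group $H$ is torsion-free by Theorem~\ref{thm1}(b). The space $H^1$ contains a closed subset homeomorphic to $Y$, whence $\dim H^1\ge\alpha$.
\qed

\end{document}
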